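\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Klein's Paradox for an Arbitrary Monotone Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one dimensional Feshbach-Villars equation for a spin-1/2 particle
in an arbitrary monotone potential step. For a given height, energy and maximal
field strength, the exact range of the number of created pairs is determined.
Its upper end is expressed by confluent hypergeometric functions, and in weak
fields it exceeds the Schwinger value by an unbounded factor. When the field is
unrestricted, the sharp step is the only profile with the largest total rate.
The total rate is at most an absolute constant times the locally constant field
rate, and this constant cannot be taken equal to one.
\end{abstract}

\newpage

The Feshbach-Villars form of the Klein-Gordon equation \cite{fv} was extended
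to spin-1/2 by Robson and Staudte \cite{rob}. Bounames and Chetouani \cite{bc}
solved this eight component equation ($FV\frac12$) for the $\tanh$ potential
and passed to the sharp step of height $V_0$. They obtained boundary conditions
for the wave function, and the condition $\rho(0^+)=(1-eV_0/E)\rho(0^-)$ for the
charge density. The change of sign of $\rho$ was read as the creation of pairs
in Klein's paradox \cite{klein}. This criterion concerns one profile, and it
does not say how many pairs are created.

Field theory expresses the number of pairs through the scattering data of the
step \cite{nik,gg}. These are known for a few profiles, and a finite slope can
reduce the result exponentially \cite{sauter,schw,ce}. For a general monotone
step, Aleksandrov and Kudlis \cite{ak} have recently derived kinetic equations
from which the number can be computed. Semiclassical and numerical studies
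indicate that spatial inhomogeneity lowers the rate \cite{ds,gk}. For the
$\tanh$ profile, Chervyakov and Kleinert \cite{ck} found that the locally
constant field rate is an upper limit (see also \cite{ak}). Inequalities for
all monotone profiles were given by Lekner \cite{lek} and Visser \cite{vis}: in
the absence of turning points, a gradual step reflects no more than the sharp
one. They do not cover the Klein zone, where the wave must cross the mass gap.

In this paper we treat all monotone steps together. The $FV\frac12$ equation is
first reduced to a real system. We then bound the number of pairs at each
energy and show that the bound is the best possible for every value of the
maximal field, Eq.~(\ref{main}). Next the total rate is bounded by a multiple
of the locally constant field rate, Eq.~(\ref{rate}), and a step is constructed
for which the latter rate is exceeded. To our knowledge these three results are
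new. We finish with the other energy ranges and the spin-0 particle.

We take $\hbar=c=1$, $m>0$, and write $U=eV$. By a step we mean a nondecreasing
function $U(x)$ with $U(-\infty)=0$ and $U(+\infty)=U_0>2m$, such that $U$ is
integrable at $-\infty$ and $U_0-U$ at $+\infty$. Jumps are allowed. The field
is said to be bounded by $F$ if $U(x')-U(x)\le F(x'-x)$ for $x'>x$.

In the Weyl representation the $FV\frac12$ equation splits into two equations
with the Hamiltonians
\[
H_{\xi,\eta}=(\tau_3+i\tau_2)\otimes\frac1{2m}
\Big[-\frac{d^2}{dx^2}\mp i\tau_1U'\Big]+m\,\tau_3\otimes{\bf 1}_2+U ,
\]
where $\tau_i$ are the Pauli matrices. Put $w(x)=E-U(x)$. The solutions of
energy $E$ have the components \cite{bc}
\begin{equation}
\psi_{1,3}=\tfrac14\Big(1\pm\frac wm\Big)(\xi_s+\xi_d),\qquad
\psi_{2,4}=\tfrac14\Big(1\pm\frac wm\Big)(\xi_s-\xi_d), \label{comp}
\end{equation}
and $\psi_{5,7}$, $\psi_{6,8}$ are built in the same way from $\eta_s,\eta_d$.
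These four functions satisfy
\begin{equation}
\chi''+(w^2-m^2\pm iU')\chi=0, \label{second}
\end{equation}
with the upper sign for $\xi_s,\eta_d$ and the lower sign for $\xi_d,\eta_s$.
The charge density and the current of Ref.~\cite{bc} become
\begin{equation}
\rho=\frac wm\,{\rm Re}\sum_{i=s,d}\xi_i^*\eta_i,\qquad
j=\frac1{2m}\,{\rm Im}\sum_{i=s,d}(\xi_i^*\eta_i'+\eta_i^*\xi_i'). \label{rho}
\end{equation}

Consider the Dirac system in its real form, for $y=(u,v)^T$,
\begin{equation}
y'=\Omega(w)y,\qquad
\Omega(w)=\begin{pmatrix}0&m+w\\ m-w&0\end{pmatrix}. \label{sys}
\end{equation}
The functions $f=u+iv$ and $g=u-iv$ obey
\begin{equation}
f'=-iwf+img,\qquad g'=iwg-imf . \label{fg}
\end{equation}
Hence $g$ solves (\ref{second}) with the upper sign and $f$ with the lower
sign. Since $m\ne0$, every solution of (\ref{second}) arises in this way from
one complex $y$. At a jump of $U$ the vector $y$ is continuous, so that
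(\ref{comp}) and (\ref{rho}) give the boundary conditions of Ref.~\cite{bc}.

If $\xi_s$ and $\eta_s$ come from $y$ and $\tilde y$, their contribution to $j$
is ${\rm Im}(u^*\tilde v-v^*\tilde u)$, and likewise for the other pair. In a
scattering state all four functions come from multiples of a single $y$. The
incident, reflected and transmitted currents are then those of
$2\,{\rm Im}(u^*v)$ up to a common factor. Thus, for any profile, the
coefficients $R$ and $T$ can be computed from (\ref{sys}).

For $|w|>m$ we define
\[
k=\sqrt{w^2-m^2},\qquad Z=\sqrt{\frac{w+m}{w-m}},\qquad
e=\frac1{\sqrt2}\begin{pmatrix}Z^{1/2}\\ iZ^{-1/2}\end{pmatrix}
\exp\big(i\,{\rm sgn}(w)kx\big).
\]
For constant $w$, $e$ is the plane wave with current $+1$. On $k$, $Z$ and $e$,
the indices 1 and 2 refer to $w=E$ and $w=E-U_0$. Let $E$ lie in the Klein zone
$m<E<U_0-m$. Then $Z_2<1<Z_1$, and we put
\begin{equation}
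\kappa=\frac{Z_1}{Z_2}=\sqrt{\frac{(E+m)(U_0-E+m)}{(E-m)(U_0-E-m)}} .
\end{equation}
The scattering solution $y_{sc}$ behaves as $e_1+re_1^*$ at $-\infty$ and as
$te_2$ at $+\infty$, with $|r|^2+|t|^2=1$ and $t\neq0$. We take one result from
field theory \cite{nik,gg}: pairs are created only in the Klein zone, and their
mean number per mode and their rate per spin state are
\begin{equation}
N(E)=|t|^2,\qquad {\cal R}=\frac1{2\pi}\int_m^{U_0-m}N(E)\,dE .
\end{equation}

It is convenient to express $N$ by real solutions. For such a solution let
\[
Q=\frac{u^2}{Z}+Zv^2,\qquad Q_\pm[y]=\lim_{x\to\pm\infty}Q .
\]
Every real solution equals $\sqrt2\,{\rm Re}(cy_{sc})$ for a complex number
$c$, and has $Q_+=|ct|^2$ and $Q_-=|c+c^*r^*|^2$. Therefore
\begin{equation}
K\equiv\max_{y\ne0}\frac{Q_+[y]}{Q_-[y]}=\frac{1+|r|}{1-|r|},\qquad
N=\frac{4K}{(1+K)^2}, \label{K}
\end{equation}
and the minimum of the ratio is $1/K$. The number $N$ decreases as $K\ge1$
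increases. The sharp step has $K=\kappa$.

We now derive the upper bound on $N$. The edges of the gap are
\[
x_1=\sup\{x:w(x)>m\},\qquad x_2=\inf\{x:w(x)<-m\}.
\]
Let $y_1,y_2$ be the solutions with $y_1(x_1)=(1,0)^T$ and $y_2(x_2)=(0,1)^T$.
Their constant Wronskian is
\[
D=u_1v_2-v_1u_2=u_1(x_2).
\]
The Cauchy-Schwarz inequality at $x\to+\infty$ gives
\begin{equation}
D^2\le Q_+[y_1]\,Q_+[y_2]\le K\,Q_-[y_1]\,Q_+[y_2]. \label{wr}
\end{equation}

The last two factors are estimated by the classical device of Sonin and P\'olya
\cite{szego}. For $x<x_1$, Eq.~(\ref{sys}) implies, in the sense of Stieltjes
measures,
\begin{equation}
d(ZQ)=d(u^2+Z^2v^2)=v^2\,d(Z^2)\ge0 . \label{sonin}
\end{equation}
Near $x_1$ we have $|v_1(x)|\le{\rm const}\,(x_1-x)(w(x)-m)$, so $Z^2v_1^2\to0$
as $x\to x_1$. Thus $ZQ\le1$ for $y_1$ on the whole half line $x<x_1$. The
reflection
\begin{equation}
x\to-x,\qquad w\to-w,\qquad (u,v)\to(v,-u) \label{refl}
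\end{equation}
preserves (\ref{sys}) and $Q$, changes $Z$ into $1/Z$, and exchanges the two
sides of the step. We obtain
\begin{equation}
Q_-[y_1]\le\frac1{Z_1},\qquad Q_+[y_2]\le Z_2,\qquad\mbox{hence}\qquad
K\ge\kappa D^2 . \label{KD}
\end{equation}
These inequalities are strict if $U$ is continuous. Indeed, $Z\to\infty$ as
$x\to x_1$ in that case, while $v_1\neq0$ just to the left of $x_1$.

Iteration of (\ref{sys}) across the gap gives
\begin{equation}
D=1+\sum_{n\ge1}\ \int\limits_{x_1<s_1<\dots<s_{2n}<x_2}\
\prod_{i=1}^n\big[m-w(s_{2i-1})\big]\big[m+w(s_{2i})\big]\,d^{2n}s .
\label{series}
\end{equation}
All the factors are nonnegative. So $D\ge1$, and every step satisfies
\begin{equation}
N(E)\le\frac{4\kappa}{(1+\kappa)^2}=\frac{4k_1k_2}{U_0^2-(k_1-k_2)^2},
\label{klein}
\end{equation}
which is the value for the sharp step. Equality requires $D=1$, and then the
set where $|E-U(x)|<m$ has zero length. If this holds for almost every $E$ of
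the Klein zone, the set where $0<U<U_0$ has zero length. The sharp step is
therefore, up to a translation, the only step of height $U_0$ which maximizes
${\cal R}$.

Suppose next that the field is bounded by $F<\infty$, and put
$\lambda=m^2/F$. In (\ref{series}) we replace each $ds_i$ by
$U'(s_i)ds_i/F\le ds_i$ and take $w(s_i)$ as the variable. The result is the
same series for the linear ramp $w=-Fx$, $|x|\le m/F$. Denoting its sum by
${\cal D}(\lambda)$, we have
\begin{equation}
K>\kappa\,{\cal D}(\lambda)^2 . \label{KF}
\end{equation}

For the ramp, (\ref{refl}) gives $y_2(x)=(-v_1(-x),u_1(-x))^T$, so that
\begin{equation}
{\cal D}=u_1(0)^2+v_1(0)^2 . \label{mid}
\end{equation}
The solution with $y(0)=(1,-i)^T$ is the one found by Sauter \cite{sauter},
\begin{align*}
f&=2e^{iFx^2/2}\,{}_1F_1\big(\tfrac{i\lambda}4,\tfrac12,-iFx^2\big),\\
g&=-2imx\,e^{iFx^2/2}\,{}_1F_1\big(1+\tfrac{i\lambda}4,\tfrac32,-iFx^2\big).
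\end{align*}
Its Wronskian with $y_2$ equals $u_1(0)-iv_1(0)$ at $x=0$, and $(f+g)/2$ at
$x=m/F$. Consequently
\begin{equation}
{\cal D}(\lambda)=\Big|\,{}_1F_1\big(\tfrac{i\lambda}4,\tfrac12,-i\lambda\big)
-i\lambda\;{}_1F_1\big(1+\tfrac{i\lambda}4,\tfrac32,-i\lambda\big)\Big|^2 .
\label{D}
\end{equation}
As a check, (\ref{series}) and (\ref{D}) both give
${\cal D}=1+\frac23\lambda^2+\frac{34}{315}\lambda^4+\dots$

Let us show that (\ref{KF}) cannot be improved. We use continuous potentials
made of plateaus and of ramps with slope $F$. On a plateau with $|w|>m$ we have
$\Omega^2=-k^2$, so a length $2\pi/k$ has the unit transfer matrix, as for the
absentee layers of optics \cite{bw}. A plateau of length $2\pi/k-l$ therefore
has the matrix $e^{-l\Omega}$. We use this in two ways.

\medskip\noindent
$\bullet$ Let two values of $w$ lie strictly on the same side of the gap. Join
them by $n$ stairs of equal height. Each stair is a ramp of length $l=O(1/n)$,
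followed by a plateau of length $2\pi/k-l$, which is positive for large $n$.
The matrix of the ramp is $e^{l\Omega}+O(n^{-2})$, with $\Omega$ taken on the
plateau. Each stair has the matrix ${\bf 1}+O(n^{-2})$, and the whole staircase
has the matrix ${\bf 1}+O(1/n)$.

\medskip\noindent
$\bullet$ Fix $l$ and take a plateau of length $2\pi/k-l$ at
$w=\pm(m+\epsilon)$. This length is positive for small $\epsilon$. As
$\epsilon\to0$ the matrix tends to
$e^{-l\Omega(\pm m)}={\bf 1}-l\,\Omega(\pm m)$, which is triangular.

\medskip
We assemble five pieces: a staircase from $w=E$ to $m+\epsilon$, a plateau, one
ramp down to $w=-m-\epsilon$, a second plateau, and a staircase down to
$w=E-U_0$. Let $M$ be the matrix of the ramp from $m$ to $-m$, so that
$M_{11}={\cal D}$ and $\det M=1$. We choose $l=M_{12}/(2m{\cal D})$ on the
first plateau and $l=M_{21}/(2m{\cal D})$ on the second. When $n\to\infty$ and
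then $\epsilon\to0$, the total matrix tends to
\begin{equation}
\begin{pmatrix}1&0\\-M_{21}/{\cal D}&1\end{pmatrix}M
\begin{pmatrix}1&-M_{12}/{\cal D}\\0&1\end{pmatrix}
=\begin{pmatrix}{\cal D}&0\\0&1/{\cal D}\end{pmatrix}. \label{opt}
\end{equation}
At the energy $E$, the limit acts as a sharp step with the modified boundary
conditions $u(0^+)={\cal D}u(0^-)$, $v(0^+)=v(0^-)/{\cal D}$. By (\ref{K}), it
has $K=\kappa{\cal D}^2$.

Finally, insert in any of these steps a plateau of length $L$ at $w=0$. Then
$N$ is continuous in $L$, and it tends to zero as $L\to\infty$ because
$D\ge\cosh mL$. We have proved the following statement. {\it For each $E$ in
the Klein zone and each $0<F<\infty$, the values of $N(E)$ over all steps of
height $U_0$ with field bounded by $F$ fill exactly the interval}
\begin{equation}
0<N(E)<N_F(E)=\frac{4\kappa\,{\cal D}(\lambda)^2}
{\big[1+\kappa\,{\cal D}(\lambda)^2\big]^2}. \label{main}
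\end{equation}

Monotonicity is essential here. Take plateaus of length $\pi/(2k)$ at two levels
$m<w_a<w_b$, in this order, and connect them to each other and to the rest of
the step by staircases. In the limit they contribute the matrix
$-{\rm diag}(Z_b/Z_a,Z_a/Z_b)$. With $Z_a/Z_b=\sqrt\kappa\,{\cal D}$, its product
with (\ref{opt}) has $K=1$. Both levels can be as close to $m$ as we wish. An
arbitrarily small decrease of $U$, with $|U'|\le F$, thus lets $N$ approach 1.

We turn to the weak field limit $\lambda\to\infty$. On the ramp put $s=Fx/m$
and $u_1=\sqrt{1-s}\,\Phi$. Then
\[
\frac{d^2\Phi}{ds^2}=\Big[\lambda^2(1-s^2)+\frac3{4(1-s)^2}\Big]\Phi,\qquad
\Phi(-1)=2^{-1/2},\quad \frac{d\Phi}{ds}(-1)=2^{-5/2}.
\]
On $[-1,0]$ there is one simple turning point, $s=-1$. Define $\zeta(s)$ by
$\frac23\zeta^{3/2}=\int_{-1}^s\sqrt{1-z^2}\,dz$, so that $\zeta'(-1)=2^{1/3}$.
By the turning point theorem (\cite{olver}, Chap.~11), there are two solutions
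for which $\sqrt{\zeta'}\,\Phi$ equals ${\rm Ai}(\lambda^{2/3}\zeta)$ and
${\rm Bi}(\lambda^{2/3}\zeta)$. The relative errors are uniformly
$O(1/\lambda)$, for these functions and for their first derivatives.

The initial data give the first solution a bounded coefficient, and the second
the coefficient $2^{-1/3}\pi|{\rm Ai}'(0)|\,[1+O(\lambda^{-2/3})]$. At $s=0$ we
have $v_1=\lambda^{-1}du_1/ds$, and both $u_1$ and $v_1$ are equal to
\[
2^{-1/3}\sqrt\pi\,|{\rm Ai}'(0)|\,\lambda^{-1/6}e^{\pi\lambda/4}
\,[1+O(\lambda^{-2/3})].
\]
With (\ref{mid}) and $|{\rm Ai}'(0)|=3^{-1/3}/\Gamma(\frac13)$, we find
\begin{equation}
N_F(E)=\frac{6^{4/3}\,\Gamma(\frac13)^4}{\pi^2\kappa}\;
\lambda^{2/3}e^{-\pi\lambda}\,\big[1+O(\lambda^{-2/3})\big]. \label{weak}
\end{equation}
A uniform field $F$ gives $N=e^{-\pi\lambda}$ \cite{sauter,nik}. No step with
field bounded by $F$ improves this exponent, but the value itself can be
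exceeded by a factor of order $\lambda^{2/3}$.

We consider now the total rate, where this large factor disappears. The locally
constant field rate is
\[
{\cal R}_{loc}=\frac1{2\pi}\int U'(x)\,e^{-\pi m^2/U'(x)}\,dx ,
\]
with integrand zero where $U'=0$. We shall prove that {\it there is an absolute
constant $C$ such that every absolutely continuous step satisfies}
\begin{equation}
{\cal R}\le C\,{\cal R}_{loc}. \label{rate}
\end{equation}
The field is not assumed to be weak, bounded or slowly varying.

By scaling we set $m=1$. Let $c$ be a multiple of $\frac12$, and let $I$ be the
part of $[c-\frac14,c+\frac14]$ in the Klein zone, assumed nonempty. Define
$\Lambda$ by
\[
e^{-\pi\Lambda}=\int_XU'e^{-\pi/U'}dx,\qquad X=\{x:|U(x)-c|\le3\}.
\]
Each $x$ belongs to at most 13 of the sets $X$. It is therefore enough to show
that
\begin{equation}
\int_IN\,dE\le C'e^{-\pi\Lambda} \label{local}
\end{equation}
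with an absolute $C'$. For $\Lambda\le3$ this follows from $N\le1$. We assume
$\Lambda>3$ and put $\sigma=\Lambda^{-2/3}<\frac12$.

The departure from a uniform field is measured by $\nu=1-\Lambda U'$, with
positive and negative parts $\nu_\pm$. The negative part is small:
\begin{equation}
\int_X\nu_-\,dx=\int_XU'\Big(\Lambda-\frac1{U'}\Big)_+dx
\le\frac1\pi\int_XU'e^{\pi(\Lambda-1/U')}dx=\frac1\pi . \label{neg}
\end{equation}
Choose $x_c$ with $U(x_c)=c$, and then $x_L<x_c<x_R$ with
\begin{equation}
\int_{x_L}^{x_c}\nu_+\,dx=\int_{x_c}^{x_R}\nu_+\,dx=\sigma^{-1/2}. \label{pos}
\end{equation}
These points exist because $U'$ is integrable, and they do not depend on $E$.
The estimate of $N$ will involve the two quantities
\[
\delta_1=E-U(x_L)-1,\qquad \delta_2=U(x_R)-E-1 .
\]

For the region outside the gap, suppose that $\delta_1>\sigma$ and let
$\delta=\min(\delta_1,1)$. Take $x_L\le p_0<p_1<x_1$ with $w(p_0)=1+\delta$ and
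$w(p_1)=1+\sigma$. The interval $[p_0,p_1]$ lies in $X\cap[x_L,x_c]$. In the
Pr\"ufer variables $u_1=\sqrt{QZ}\sin\phi$, $v_1=\sqrt{Q/Z}\cos\phi$,
Eq.~(\ref{sys}) reads
\begin{equation}
\phi'=k-\tfrac12(\ln Z)'\sin2\phi,\qquad (\ln Q)'=(\ln Z)'\cos2\phi ,
\label{pruf}
\end{equation}
where $(\ln Z)'=U'/k^2$. Since $\Lambda U'=1-\nu$, it follows that
\[
\Lambda(\ln Q)'=\frac{(\sin2\phi)'}{2k^3}+\frac{U'\sin4\phi}{4k^5}
-\frac{\nu\cos2\phi}{k^2}.
\]
We integrate over $[p_0,p_1]$, where $k$ is monotone and
$k^2\ge2(w-1)\ge2\sigma$. In absolute value, the first term gives at most
$(2\sigma)^{-3/2}$ after an integration by parts. The second gives at most
$(2\sigma)^{-3/2}/12$. By (\ref{neg}) and (\ref{pos}), the third gives at most
$(\sigma^{-1/2}+1/\pi)/(2\sigma)$. The sum is less than $2\Lambda$, so
$Q(p_0)\le e^2Q(p_1)$. Using (\ref{sonin}) on both sides of this interval, we
get
\begin{equation}
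Q_-[y_1]\le Z(p_0)Q(p_0)\le e^2\,\frac{Z(p_0)}{Z(p_1)}
\le10\sqrt{\sigma/\delta}\qquad(\delta_1>\sigma). \label{out}
\end{equation}
For $\delta_1\le\sigma$ we keep the bound $Q_-[y_1]\le1$ from (\ref{KD}).

For the region inside the gap, put $q=\sqrt{1-w^2}$ and
$Y=\sqrt{(1+w)/(1-w)}$. Here $u_1\ge1$ is nondecreasing and $v_1\ge0$. The
function $v_1^2-u_1^2Y^{-2}$ vanishes at $x_1$ and has the derivative
$-u_1^2(Y^{-2})'\le0$. Thus $Yv_1\le u_1$. Since $Y'\le0$, the function
$S=u_1+Yv_1$ satisfies, where $|w|<1$,
\[
S'=qS+Y'v_1\ge\Big(q+\frac{Y'}{2Y}\Big)S .
\]
Take $a<x_c<b$ with $w(a)=1-\sigma=-w(b)$. We have $S(a)\ge1$,
$D\ge S(b)/2$ and $Y(b)/Y(a)\ge\sigma/2$. Therefore
\begin{equation}
D^2\ge\frac\sigma8\exp\Big(2\int_a^bq\,dx\Big). \label{in}
\end{equation}
We insert $dx=\Lambda\,dU+\nu\,dx$. The two omitted ends of
$\Lambda\int_{-1}^1q\,dw=\pi\Lambda/2$ contribute at most
$2\Lambda\int_0^\sigma\sqrt{2s}\,ds<2$. With (\ref{neg}) this gives
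\begin{equation}
\int_a^bq\,dx\ge\frac{\pi\Lambda}2-3+A_1+A_2,\qquad
A_1=\int_a^{x_c}q\nu_+dx,\quad A_2=\int_{x_c}^bq\nu_+dx . \label{action}
\end{equation}
If $\delta_1<-\sigma$, then $x_L>a$, and $-\frac14\le w\le1-|\delta_1|$ on
$[x_L,x_c]$. There $q^2\ge\frac34|\delta_1|$, and (\ref{pos}) yields
$2A_1\ge\sqrt{|\delta_1|/\sigma}$.

By the reflection (\ref{refl}), the same estimates hold for $Q_+[y_2]$ and
$A_2$ in terms of $\delta_2$. We combine $N\le4/K$ with (\ref{wr}) and
(\ref{out})--(\ref{action}):
\[
N\le3200\,e^6\,e^{-\pi\Lambda}B(\delta_1)B(\delta_2),\qquad
B(\delta)=\begin{cases}
\min(\delta,1)^{-1/2},&\delta>\sigma,\\
\sigma^{-1/2},&|\delta|\le\sigma,\\
\sigma^{-1/2}e^{-\sqrt{|\delta|/\sigma}},&\delta<-\sigma .
\end{cases}
\]
Now $B\le\sigma^{-1/2}$ and $\int_{-\infty}^\sigma B\,d\delta\le4\sigma^{1/2}$.
The energies with $\delta_1\le\sigma$ thus contribute at most 4 to
$\int_IB(\delta_1)B(\delta_2)dE$, and so do those with $\delta_2\le\sigma$. For
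the remaining energies the integrand is at most
$(1+\delta_1^{-1/2})(1+\delta_2^{-1/2})$. As $\delta_1+\delta_2$ does not depend
on $E$, we have $\int(\delta_1\delta_2)^{-1/2}dE\le\pi$, and these energies
contribute at most $\frac12+2\sqrt2+\pi$. This proves (\ref{local}), and with
it (\ref{rate}).

In three dimensions a transverse momentum only replaces $m^2$ by
$m^2+p_\perp^2$ \cite{gg}. Since $C$ does not depend on the mass, we may
integrate (\ref{rate}) with $2\,d^2p_\perp/(2\pi)^2$. The rate per unit area is
then at most $\frac{C}{4\pi^3}\int U'^2e^{-\pi m^2/U'}dx$.

The results for the $\tanh$ profile \cite{ck,ak} suggest that (\ref{rate})
might hold with $C=1$. We now show that {\it there are steps with
${\cal R}>{\cal R}_{loc}$}. Let $J(x)$ be smooth and positive, with period
$\ell$. Take $U'=J/\epsilon$ on $[0,L]$, where $L$ is a multiple of $\ell$, and
$U'=0$ elsewhere. We restore the mass, which will be small, and keep $J$ and
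$\epsilon$ fixed for the moment. Define
\[
\beta(E)=\int_{-\infty}^{\infty}\exp\Big(2i\int_0^xw\,dx'\Big)dx ,
\]
where, in this integral only, $U'=J/\epsilon$ on the whole line. An integration
by parts shows that the region $|w|\ge W$ contributes $O(1/W)$. The function
$|\beta|$ is bounded and has the period $P=U(\ell)$.

Write the Euclidean norm of the transfer matrix of an interval as $e^\theta$.
In the basis (\ref{fg}), its diagonal and off-diagonal elements have the moduli
$\cosh\theta$ and $\sinh\theta$. The inverse matrix has the same norm, so
adjoining an interval changes $\theta$ by at most the $\theta$ of that
interval. We need three facts, in which $W\ge1\ge2m$.

\medskip\noindent
$\bullet$ On an interval where $|w|\ge W$, Eq.~(\ref{pruf}) and its reflection
show that $Q$ varies by at most the factor $Z(W)$. Also $Q$ differs from
$u^2+v^2$ by at most this factor. Hence $\theta=O(m/W)$ there. On the interval
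$|w|\le W$, which has bounded length, we use the first Born term of (\ref{fg}).
For the whole of $[0,L]$ we obtain, uniformly in $E$ and $L$,
\[
\theta=m\big[\,|\beta(E)|+O(1/W)+O_W(m)\big],\qquad W\le E\le U_0-W .
\]
For all real $E$, the same argument gives
$\theta=O\big(m/(1+{\rm dist}(E,[0,U_0]))\big)$.

\medskip\noindent
$\bullet$ Consider the system $f'=-iEf+pg$, $g'=iEg+p^*f$ on $[0,L]$. The first
Zakharov-Shabat trace identity \cite{ft} states that the diagonal element
$\alpha$ of its transfer matrix obeys $\int\ln|\alpha|^2dE=\pi\int|p|^2dx$. A
change of phases brings (\ref{fg}) to this form with $|p|=m$. Thus
\[
\int_{-\infty}^\infty\ln\cosh^2\theta\;dE=\pi m^2L .
\]
By the first fact, the energies outside $[W,U_0-W]$ contribute $O_W(1)$.

\medskip\noindent
$\bullet$ By (\ref{K}), $N=\cosh^{-2}(\frac12\ln K)$ and
$|\frac12\ln K-\theta|\le\frac12\ln\kappa$. On $[W,U_0-W]$ we have
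$\ln\kappa=O\big(1/E+1/(U_0-E)\big)$. Hence
\[
2\pi{\cal R}=\int_W^{U_0-W}\cosh^{-2}\theta\,dE+O_W(\ln L).
\]

We insert $\cosh^{-2}\theta=1-\ln\cosh^2\theta+\frac12\theta^4+O(\theta^6)$, and
expand the exponential in ${\cal R}_{loc}$. The terms $U_0-\pi m^2L$ cancel,
and there remains
\begin{equation}
\frac{2\pi\ell}{L}({\cal R}-{\cal R}_{loc})
=\frac{m^4}2\big[\Delta+O(1/W)+O_W(m)\big]+O_W\Big(\frac{\ln L}L\Big),
\label{diff}
\end{equation}
\[
\Delta=\int_0^P|\beta|^4dE-\pi^2\epsilon\int_0^\ell\frac{dx}J .
\]

It remains to make $\Delta$ positive, which we do for small $\epsilon$. Insert
in $\beta$ a smooth cutoff, equal to 1 over several periods, with edges of
fixed shape. The integral of $|\beta|^4$ over $E$ restricts the four points of
integration to $x\pm\frac12(h_1+h_2)$ and $x\pm\frac12(h_1-h_2)$. It equals
$\pi\int dx\,dh_1dh_2\,e^{2i\Psi/\epsilon}$, with the four cutoff factors
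understood, where
\begin{align*}
\Psi&=\int_{-h_1/2}^{h_1/2}\int_{-h_2/2}^{h_2/2}J(x+s+s')\,ds'\,ds\\
&=h_1h_2\Big[J+\frac{h_1^2+h_2^2}{24}J''
+\Big(\frac{h_1^4+h_2^4}{1920}+\frac{h_1^2h_2^2}{576}\Big)J''''+\dots\Big].
\end{align*}
Since $J>0$, the only critical point in $(h_1,h_2)$ is the origin, and it is
nondegenerate. The stationary phase expansion is local. Lengthening the cutoff
by one period and subtracting therefore removes the edges, and leaves one
period in $E$ and one in $x$.

In this expansion the monomial $h_1^nh_2^{n'}$, integrated against
$e^{2iJh_1h_2/\epsilon}$, gives
$\delta_{nn'}\,n!\,(i\epsilon/2J)^n\,\pi\epsilon/J$. The leading term cancels in
$\Delta$. The next terms come from $h_1^3h_2^3$ and $h_1^4h_2^4$:
\[
\Delta=\pi^2\epsilon^3\int_0^\ell
\Big[\frac{J''''}{384J^4}-\frac{J''^2}{96J^5}\Big]dx+O(\epsilon^4).
\]
We integrate by parts, using $\int J'^2J''J^{-6}dx=2\int J'^4J^{-7}dx$. In terms
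of $G=1/J$ the result is
\begin{equation}
\Delta=\frac{\pi^2\epsilon^3}{48}\int_0^\ell
\Big[\frac{G'^4}{G}-G\,G''^2\Big]dx+O(\epsilon^4). \label{Delta}
\end{equation}

Choose $G$ smooth, positive, even and of period $4n$, with $G=x$ on $[1,n]$. On
$[-1,1]$ take a fixed function, and on $[n,3n]$ take $nG_0(x/n)$ with $G_0$
fixed. The contributions of these two caps to the integral in (\ref{Delta}) do
not depend on $n$, while the linear parts give $2\ln n$. So $\Delta>0$ for
large $n$ and small $\epsilon$. In (\ref{diff}) we then take $W$ large, $m$
small and $L$ large, in this order, and obtain ${\cal R}>{\cal R}_{loc}$.

We can now compare the sign criterion of Ref.~\cite{bc} with the number of
pairs in the three energy ranges, for $E>m$.

\medskip
1.\quad $E>U_0+m$\\
No pairs are created, and $\rho$ keeps its sign across the sharp step.
Eq.~(\ref{sonin}) holds on the whole line and gives $K\le Z_2/Z_1$. The sharp
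step has the smallest transmission. This is the spin-1/2 form of the inequality
of Lekner and Visser \cite{lek,vis}.

\medskip
2.\quad $U_0-m<E<U_0+m$\\
The wave decays at $+\infty$, so $T=0$ for every step, and no pairs are
created. For $E<U_0$ the density nevertheless changes sign across the sharp
step, because of the factor $w$ in (\ref{rho}). The change of sign is thus not
sufficient for pair creation.

\medskip
3.\quad $m<E<U_0-m$\\
Every step creates pairs. The inequality of case 1 is reversed, and the sharp
step has the largest transmission. With a bounded field, the possible numbers
of pairs are exactly those of Eq.~(\ref{main}).

\medskip
The method of Eq.~(\ref{main}) also applies to the spin-0 particle. Here
$u'=v$, $v'=(m^2-w^2)u$, $Z=1/k$, and the number of pairs is
$|t/r|^2=4K/(K-1)^2$ \cite{nik,gg}. We take $y_1(x_1)=y_2(x_2)=(1,0)^T$.
Eq.~(\ref{sonin}) and its mirror image give $Q_-[y_1]\le k_1$ and
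$Q_+[y_2]\le k_2$. The modulus of the Wronskian is $v_1(x_2)$. This is again a
series with nonnegative terms, so it is at least its value $D_0$ for the ramp
of slope $F$. Hence $K\ge K_0=D_0^2/(k_1k_2)$.

The two plateaus near $w=\pm m$ now both give upper triangular matrices. They
reduce the matrix of the ramp to an antidiagonal one, for which
$K=\max(K_0,1/K_0)$. If $K_0>1$, the supremum of the number of pairs is
therefore $4K_0/(K_0-1)^2$. If $K_0\le1$, the slope can be lowered until
$K_0=1$, and the supremum is infinite.

To summarize, the sign criterion for the sharp step has been replaced by
quantitative statements for all monotone steps. For the spin-1/2 particle the
main results are:

\medskip\noindent
$\bullet$ if the field is bounded by $F$, the number of pairs at an energy of
the Klein zone takes exactly the values
\[
0<N<\frac{4\kappa{\cal D}^2}{(1+\kappa{\cal D}^2)^2},
\]
where ${\cal D}={\cal D}(m^2/F)$ is given by (\ref{D}), and the weak field form
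of the upper end is (\ref{weak});

\medskip\noindent
$\bullet$ if the field is unrestricted, the sharp step maximizes $N$ at every
energy, and it is the only step which maximizes the total rate;

\medskip\noindent
$\bullet$ over all absolutely continuous steps,
\[
1<\sup\frac{{\cal R}}{{\cal R}_{loc}}<\infty .
\]

Two questions are left open. The value of the last supremum is not determined,
and the constant produced by our proof is very large. Also, the steps
constructed to approach $N_F$ become arbitrarily long, so the best bound for a
prescribed width is a separate problem.

\end{document}
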